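# A Chern-Simons Action with Matrix Level for the Hot Plasma with Holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the generating functional for hard thermal loops with any number of external gluons in a QCD plasma with an arbitrary Polyakov loop, including all real-time components. The term of order $T^2$ is a Chern-Simons action on the space of light rays, whose level is the second Bernoulli polynomial of a holonomy matrix, together with an explicit Wess-Zumino term. It contains the Chern-Simons eikonal of Efraty and Nair as a special case, and extends the known self-energy with holonomy to all vertices.

&nbsp;

Hard thermal loops were identified more than thirty years ago as the amplitudes which must be resummed in hot Quantum Chromodynamics (QCD) $^{1}$. Efraty and Nair showed that their generating functional is the eikonal of a Chern-Simons (C-S) theory, that is, a Wess-Zumino-Witten (WZW) action averaged over directions $^{2}$. Its retarded form is equivalent to a kinetic theory $^{3}$. Caron-Huot added the vertices with two Keldysh difference fields $^{4}$, and recent work on the closed-time-path action is also carried to this order $^{5}$. All these results assume that the Polyakov loop is trivial. Near the deconfinement transition it is not, and the plasma is often modeled by a constant $A_0$ of order $T/g$. In this background Hidaka and Pisarski computed the gluon self-energy, finding color-dependent Debye masses and a new term of order $T^3$ $^{6}$. Wang, Du and Guo obtained its real-time components $^{7}$. To our knowledge the vertices with three or more gluons have not been given. The argument of reference 2 starts from a color-independent mass and does not apply as it stands. In this letter we derive all these vertices, with any number of difference fields, from the one-loop determinant. The result, equation (16), is again governed by a C-S action, but the level is now a matrix which varies from one light ray to another.

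We take $D_\mu=\partial_\mu+A_\mu$, $A_\mu=-it^aA^a_\mu$, with metric $(+---)$ and the coupling absorbed in the field. Time runs from $t_-$ to $t_+$, returns to $t_-$, and then descends to $t_--i\beta$, where $\beta=1/T$. The external field has independent values $A^{(1)}$ and $A^{(2)}$ on the two real branches. Both are smooth, with compact support in $t_-<t<t_+$. The symbol $\oint dt$ denotes integration over both branches, with $dt<0$ on the second. As in reference 7, the Polyakov loop $L$ is placed on the imaginary segment, so that the initial density matrix is proportional to $Le^{-\beta H}$. The fields in the loop then obey $\phi(t_-)=W_0\,\phi(t_--i\beta)$, with $W_0=L$ for gluons and ghosts and $W_0=-L$ for quarks. In background Feynman gauge the one-loop generating functional is

$$
\log Z=-\sum \eta\,\log{\rm Det}\,(D^2+\Sigma) \tag{1}
$$

normalized to vanish at $A=0$. The sum is over gluons, ghosts and massless quark flavors. They have $\eta=\frac12,-1,-\frac12$ and $d_s=4,1,4$ spin components respectively. The spin coupling $\Sigma$ is linear in $F_{\mu\nu}$ and traceless in the spin indices. The hard thermal loops are the terms of order $T^3$ and $T^2$ in (1) which come from loop momenta of order $T$.

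We first express (1) through a scattering matrix. Write $D^2+\Sigma=\partial^2+M$, and let $G_0$ be the Green's function of $\partial^2$ which is retarded with respect to the order along the contour. Once a source $j$ has ended, $G_0j$ is a free wave, which we call $Ej$. On free waves define $h=i\partial_t$, $X=W_0e^{-\beta h}$ and $N=X/(1-X)$. The Green's function with the thermal boundary condition is then $G_0+NE$. The operator $S$ which carries a free wave through both real branches satisfies $1-S=EM(1+G_0M)^{-1}$. Hence

$$
{\rm Det}(1+G_0M+NEM)={\rm Det}(1+G_0M)\,\det\bigl(1+N(1-S)\bigr) \tag{2}
$$

The first factor is independent of $T$. The second is $\det(1-XS)/\det(1-X)$, a form familiar from counting statistics $^{8}$.

For a wave equation with smooth coefficients, the geometrical optics series in inverse powers of the momentum is asymptotic to the exact solution over any finite time $^{9}$. In particular, the elements of $S$ between positive and negative frequencies decrease faster than any power. For negative frequencies we write $1-XS=-XS\,(1-(XS)^{-1})$, which separates a $T$-independent factor $\det S$. By conservation of the Wronskian, $(XS)^{-1}$ on these modes is the transpose of $XS$ on the positive frequency modes of the conjugate representation. Thus

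$$
\log Z=\sum\eta\sum_{n=1}^\infty\frac{z^n}{n}\,{\rm Tr}_+\bigl[(XS)^n-X^n\bigr]+(\text{conjugate representation})+O(1) \tag{3}
$$

where ${\rm Tr}_+$ is over positive frequencies. We have attached a factor $z<1$ to each Boltzmann weight. It removes the Bose enhancement of soft loop momenta, which is not part of a hard thermal loop. We expand at large $T$ for fixed $z$, at each order in the fields, and let $z\to1$ afterwards. The occupation numbers are then bounded, so the terms which mix frequencies are $O(1)$. The sum over $n$ may be expanded termwise, since at a fixed order in the fields its terms and their remainders are bounded by $z^n$ times a power of $n$. If $W_0$ has no unit eigenvalue, $N$ and its derivatives with respect to $\beta h$ are bounded uniformly in $z$, and the expansion holds directly at $z=1$. This is the case for quarks unless $L$ has the eigenvalue $-1$.

We shall need some geometry of the space of light rays. A ray is $\vec x=\vec y+t\vec Q$, with $\vec Q$ a unit vector. We put $Q^\mu=(1,\vec Q)$ and $Q'^\mu=(1,-\vec Q)$. The index $i$ labels the two directions transverse to $\vec Q$, the index $k$ all three spatial directions, and $\parallel$ the direction of $\vec Q$. The space of rays carries the contact form $\alpha=\vec Q\cdot d\vec y$, and is oriented by $\frac12\alpha\wedge d\alpha\wedge d\alpha=d\Omega\,d^3y$. For a two-form $\sigma$ we define

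$$
\langle\sigma\rangle=\int\alpha\wedge d\alpha\wedge\sigma=\int d\Omega\,d^3y\;\sigma_{Q^iy^i} \tag{4}
$$

For a one-form $\xi$ of compact support, Stokes' theorem gives

$$
\langle d\xi\rangle=\int d\alpha\wedge d\alpha\wedge\xi=2\int d\Omega\,d^3y\;\xi_\parallel \tag{5}
$$

Let $U(t)$ be the Wilson line along a ray, following the contour. It starts at $1$ and obeys $\dot U=-\varphi U$, where $\varphi=Q\cdot A$ and the dot is taken at fixed $\vec y,\vec Q$. If $U_f$ is its value at the end of the second branch, the holonomy of the ray is $W=W_0U_f$. We write $W=e^{i\Theta}$ and $W_0=e^{i\Theta_0}$. The gauge field, pulled back to the rays and transformed by $U$, has no $t$-component. It is the one-form

$$
\mathcal A=U^{-1}A_k\,(dy^k+t\,dQ^k)\,U+U^{-1}dU \tag{6}
$$

which starts at zero and ends at $J=W^{-1}dW$. Let $\mathcal A_i,\mathcal A_\parallel$ be its components along $\vec y$, and $\mathcal B_i$ those along $\vec Q$. Their time derivatives are components of the field strength, so that

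$$
\dot{\mathcal A}_i=U^{-1}Q^\mu F_{\mu i}\,U,\qquad \dot{\mathcal B}_i=t\,\dot{\mathcal A}_i \tag{7}
$$

Recall that the C-S form is ${\rm CS}(A)={\rm tr}(A\,dA+\frac23A^3)$. Since $\mathcal A$ has no $t$-component, the integral of ${\rm CS}(\mathcal A)$ along the two branches is the trace of the matrix-valued two-form

$$
K=\tfrac12\oint dt\,\bigl(\dot{\mathcal A}\wedge\mathcal A-\mathcal A\wedge\dot{\mathcal A}\bigr)=\oint dt\;\dot{\mathcal A}\wedge\mathcal A-\tfrac12J\wedge J \tag{8}
$$

We now evaluate the traces in (3) on plane waves. This is the forward scattering method $^{10}$, except that the wave must be followed $n$ times around the contour. Put $\phi=e^{-ipQ\cdot x}\psi$, with $\psi=1$ initially. The wave equation becomes $2ip\,Q\cdot D\,\psi=(D^2+\Sigma)\psi$. On the first circuit $\psi=U(1+\chi/2ip+O(p^{-2}))$, where

$$
\dot\chi=U^{-1}(D^2+\Sigma)U=-\dot{\mathcal A}_\parallel-\partial_i\mathcal A_i-\mathcal A_i\mathcal A_i+U^{-1}\Sigma\,U \tag{9}
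$$

Between circuits $X$ acts on $\psi$ as $W_0e^{-\beta p}(1+i\beta\partial_\parallel)$, up to terms of relative order $\beta^2$ and $\beta/p$. On circuit $j+1$, equation (9) therefore holds with $U$ replaced by $UW^j$. The connection there is

$$
\tilde{\mathcal A}=W^{-j}\mathcal A\,W^j+\sum_{l=0}^{j-1}W^{-l}JW^l \tag{10}
$$

It is continuous, satisfies $\dot{\tilde{\mathcal B}}_i=t\dot{\tilde{\mathcal A}}_i$, and has the final value $W^{-n}dW^n$.

The trace of $(XS)^n$ is the integral of the trace of the final $\psi$ over $d^3p\,d^3y/(2\pi)^3$. Its leading term is $d_se^{-n\beta p}\,{\rm tr}\,W^n$. At the next order $\Sigma$ drops out of the spin trace. The factors $i\beta\partial_\parallel$ give terms ${\rm tr}(W^{n-j}\partial_\parallel W^j)$, and the first term of (9) gives $-{\rm tr}\,\partial_\parallel W^n$. These are total derivatives. In the second term of (9) we integrate by parts in $y^i$. What remains of ${\rm tr}(W^n\chi)$ is the trace of $W^n$ times

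$$
\oint_n dt\,\bigl(W^{-n}\partial_iW^n-\tilde{\mathcal A}_i\bigr)\tilde{\mathcal A}_i=\oint_n dt\,\bigl(\dot{\tilde{\mathcal B}}_i\tilde{\mathcal A}_i-\dot{\tilde{\mathcal A}}_i\tilde{\mathcal B}_i\bigr) \tag{11}
$$

where the integrals run over all $n$ circuits. To obtain the right hand side, note that $\tilde{\mathcal A}_i$ is the time derivative of $t\tilde{\mathcal A}_i-\tilde{\mathcal B}_i$ and integrate by parts in $t$. The result is the $Q^iy^i$ component of $\oint_n dt\,\dot{\tilde{\mathcal A}}\wedge\tilde{\mathcal A}$, which is how the C-S form enters. Using (8), (10) and $\oint dt\,\dot{\mathcal A}=J$, we find

$$
\oint_n dt\;{\rm tr}\bigl(W^n\dot{\tilde{\mathcal A}}\wedge\tilde{\mathcal A}\bigr)=n\,{\rm tr}(W^nK)+{\sum_{r=0}^{n}}{}'\,(n-r)\,{\rm tr}\bigl(W^{n-r}JW^r\wedge J\bigr) \tag{12}
$$

The prime means that the end terms have weight $\frac12$.

Choose a basis in which $W$ has eigenvalues $e^{i\theta_a}$, and put $\theta_{ab}=\theta_a-\theta_b$. Since $J_{ab}\wedge J_{ba}$ is antisymmetric in $a,b$, we may replace $n-r$ by $\frac12(n-2r)$. The sum over $r$ is then obtained by applying $-\frac i2(\partial/\partial\theta_a-\partial/\partial\theta_b)$ to

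$$
{\sum_{r=0}^{n}}{}'\,e^{i(n-r)\theta_a+ir\theta_b}=\frac1{2i}\bigl(e^{in\theta_a}-e^{in\theta_b}\bigr)\cot\frac{\theta_{ab}}2 \tag{13}
$$

Thus (12) equals $-\Lambda[e^{in\theta}]/n$, where for any function $f(\theta)$, with $f_a=f(\theta_a)$,

$$
\Lambda[f]={\rm tr}\bigl(f''(\Theta)K\bigr)-\frac i4\sum_{a,b}\kappa_{ab}\,J_{ab}\wedge J_{ba}
$$

$$
\kappa_{ab}=(f''_a+f''_b)\cot\frac{\theta_{ab}}2-\frac{f'_a-f'_b}{\sin^2(\theta_{ab}/2)} \tag{14}
$$

For equal eigenvalues $\kappa_{ab}=0$.

The radial integrals are $\int p^2dp\,e^{-n\beta p}=2T^3/n^3$ and $\int p\,dp\,e^{-n\beta p}=T^2/n^2$. The omitted terms have relative size $p^{-2}$, $\beta/p$ or $\beta^2$, and contribute $O(T)$. In the conjugate representation $\Theta$, $\mathcal A$ and $J$ are replaced by minus their transposes, which amounts to $e^{in\theta}\to e^{-in\theta}$. The sum over $n$ in (3) therefore produces the function

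$$
V(\theta)=\sum_{n=1}^\infty\frac{z^n\cos n\theta}{n^4}\;\longrightarrow\;-\frac{\pi^4}{3}B_4\Bigl(\frac{\theta}{2\pi}\Bigr)\qquad(z\to1) \tag{15}
$$

where $B_m$ are the Bernoulli polynomials, continued periodically from $[0,1]$. We arrive at

$$
\log Z=\sum\frac{c}{8\pi^3}\left\{4T^3\!\int d\Omega\,d^3y\;{\rm tr}\bigl[V(\Theta)-V(\Theta_0)\bigr]+iT^2\!\int\alpha\wedge d\alpha\wedge\Lambda[V]\right\}+O(T) \tag{16}
$$

Here $c$ is the total of $\eta d_s$. It is $1$ for gluons and ghosts together, with the trace in the adjoint representation, and $-2$ for each quark flavor.

The first term of (16) is the one-loop potential for the Polyakov loop $^{11}$, evaluated on the holonomy of each ray. The second term is our main result. It is a C-S action whose level is the matrix $V''(\Theta)=-\pi^2B_2(\Theta/2\pi)$, completed by a two-form which depends only on $W$. Both $\mathcal A$ and $W$ are unchanged by independent gauge transformations of compact support on the two branches. Hence (16) has the full doubled gauge invariance, which a truncation at second order in the difference field does not have $^{4,5}$.

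We can compare (16) with known results. The retarded vertices come from the terms linear in $\delta A=A^{(1)}-A^{(2)}$. Since $J$ and $K$ vanish at $\delta A=0$, the $\kappa$ term drops out and the level may be evaluated at $\Theta_0$. The Wilson lines on the two branches are related by $U^{(1)}=U^{(2)}(1+\lambda)$, with $\dot\lambda=-U^{-1}\delta\varphi\,U$ and $\lambda(t_+)=0$. This gives $\delta\mathcal A_i=U^{-1}\delta A_iU+\partial_i\lambda+[\mathcal A_i,\lambda]$. By (11) with $n=1$, the $Q^iy^i$ component of $K$ is $-\int dt\,\{\mathcal A_i,\delta\mathcal A_i\}$. Define

$$
\rho=UV'(\Theta_0)U^{-1},\qquad \ell=UV''(\Theta_0)U^{-1},\qquad Y_i=\{\ell,\,U\mathcal A_iU^{-1}\}
$$

Integration by parts in $y^i$ and $t$ gives

$$
\langle\Lambda[V]\rangle=\int d\Omega\,d^4x\;{\rm tr}\bigl[\delta\varphi\,(Q\cdot D)^{-1}D_iY_i-\delta A_i\,Y_i\bigr] \tag{17}
$$

where the inverse is retarded. Let $\nabla_i$ be the covariant derivative on the sphere of directions at fixed $x$. Then $\delta A_i=\nabla_i\delta\varphi$ and $[\nabla_i,Q\cdot D]=D_i$, while (7) gives $Q\cdot D\,Y_i=\{\ell,Q^\mu F_{\mu i}\}$. Integrating by parts on the sphere and including the first term of (16), we get

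$$
\log Z=\sum\frac{ic}{8\pi^3}\int d\Omega\,d^4x\;{\rm tr}\bigl[Q\cdot\delta A\,(4T^3\rho+T^2\mathcal R)\bigr],\qquad
Q\cdot D\,\mathcal R=\nabla_i\{\ell,\,Q^\mu F_{\mu i}\} \tag{18}
$$

with $\mathcal R=0$ in the past. Iteration of (18) gives every retarded vertex. The equation for $\mathcal R$ is also what one finds by integrating the matrix Vlasov equation $^{12}$ over the magnitude of the momentum.

For $L=1$ we have $\rho=0$, and $\ell$ is a number $v$, with $cv=-\pi^2/6$ for both gluons and quarks. Using $\nabla_i(Q^\mu F_{\mu i})=-2Q^\mu F_{0\mu}$, we see that $\bar a=Q'\cdot A-\mathcal R/2v$ obeys

$$
Q\cdot\partial\,\bar a-Q'\cdot\partial\,\varphi+[\varphi,\bar a]=0 \tag{19}
$$

This is the zero curvature condition from which the eikonal of reference 2 is built, with the boundary condition of reference 3. All the ordinary hard thermal loops are thus recovered. Further, the quadratic part of $V$ in the first term of (16) gives $-\frac12m_D^2T\int\frac{d\Omega}{4\pi}d^3y\;\Theta^a\Theta^a$. Here $m_D$ is the Debye mass, and $t^a\Theta^a=\Theta-\Theta_0=i\int dt\,U^{-1}\delta\varphi\,U$ to first order in $\delta A$. This is equation (4.8) of reference 4.

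For general $L$, the part of (18) linear in a field of momentum $k$ is $-i\sum c\int d^4x\sum_{a,b}(\delta A_\mu)_{ab}\,\Pi^{\mu\nu}_{ab}\,(A_\nu)_{ba}$, with

$$
\Pi^{\mu\nu}_{ab}=T^2\bigl(B_2(q_a)+B_2(q_b)\bigr)\bigl(\delta^\mu_0\delta^\nu_0-k_0I^{\mu\nu}\bigr)-\frac{4\pi i}{3}T^3\bigl(B_3(q_a)-B_3(q_b)\bigr)I^{\mu\nu} \tag{20}
$$

Here $2\pi q_a$ are the eigenvalues of $\Theta_0$ and $I^{\mu\nu}=\int\frac{d\Omega}{4\pi}\,Q^\mu Q^\nu/(Q\cdot k+i0)$. Apart from the overall sign convention for $\Pi$, this agrees with the diagrammatic self-energy, equations (41) and (42) of reference 7.

The term of order $T^2$ in (20) is the usual hard thermal loop multiplied by a color-dependent mass. This pattern fails for the higher vertices. Take $A_0=0$ and $A_k$ independent of position. Then $U\mathcal A_iU^{-1}=A_i$ and $D_iY_i=[A_iA_i,\ell]$, so that

$$
\int d\Omega\;\mathcal R=\frac{8\pi}{3}\int^t dt'\,\bigl[A_kA_k,\,V''(\Theta_0)\bigr]+O(A^3) \tag{21}
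$$

This is a three-gluon vertex at zero spatial momenta, symmetric in the colors of two of its legs. The ordinary three-gluon hard thermal loop vanishes for such momenta.

The $\kappa$ term has played no role in these comparisons. It can be checked to all orders in the fields by the Kubo-Martin-Schwinger condition. Add a weak field at the start of the contour and undo it at the end, so that $W\to(1+\epsilon)W(1-\epsilon)$ with $\epsilon(\vec y,\vec Q)$ infinitesimal. By cyclicity of the traces in (3), one factor can be moved through $e^{-\beta h}$. The effect on $\log Z$ must therefore equal that of $W\to(1+i\beta\partial_\parallel\epsilon)W$. This second operation changes the first term in the braces of (16) by $4T^2\int d\Omega\,d^3y\,{\rm tr}(V'(\Theta)\partial_\parallel\epsilon)$. The first operation leaves that term alone. Apart from an overall conjugation, it changes $J$ by $W^{-1}d\epsilon\,W-d\epsilon$, and $K$ by $\frac12(\xi\wedge J-J\wedge\xi)$ with $\xi=d\epsilon+W^{-1}d\epsilon\,W$. The terms with $V''$ cancel in the variation of $\Lambda$, because $(e^{-i\theta}-1)\cot(\theta/2)=-i(1+e^{-i\theta})$. The rest is

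$$
\delta\Lambda=-2i\sum_{a,b}\frac{V'_a-V'_b}{1-e^{i\theta_{ab}}}\;(d\epsilon)_{ab}\wedge J_{ba}=-2i\,d\,{\rm tr}\bigl(V'(\Theta)\,d\epsilon\bigr) \tag{22}
$$

By (5), $iT^2\langle\delta\Lambda\rangle=4T^2\int d\Omega\,d^3y\,{\rm tr}(V'(\Theta)\partial_\parallel\epsilon)$, as required.

Some comments on the scope of (16) are in order. For quarks with no eigenvalue $-1$ in $L$, it is the actual high temperature expansion of every one-loop vertex. For gluons it is the hard part, in background Feynman gauge, and soft loops must be added separately. The limit $z\to1$ of the complete expression always exists, since $V''$ is Lipschitz uniformly in $z$ and $\kappa$ is therefore bounded. For generic $L$ the limit also exists vertex by vertex. The reason is that the only unit eigenvalues of the adjoint $W$ are those of the Cartan directions, and these stay at $1$ when the fields are turned on. For $L=1$, gluon loops with three or more difference fields can diverge as $z\to1$, in agreement with their soft dominance $^{4}$. Their sum builds up the term $|\theta|^3$ in $V$. Finally, a generic $L$ is not a stationary point of the potential, and (18) contains a color charge density even at $A=0$. As in references 6 and 7, we have not included the mechanism which sustains the holonomy.

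The contact form is invariant under $(\vec y,\vec Q)\to(-\vec y,-\vec Q)$, so (16) conserves parity. No condition of quantization arises, because $\Lambda[V]$ is a single-valued function of $\mathcal A$ and $W$. A C-S form multiplied by a transverse two-form was already proposed in reference 2. Here the three-form $\alpha\wedge d\alpha$ takes the place of that two-form.

We end by displaying the WZW action inside (16). Take $L=1$. Since (16) is linear in $V$, we may consider separately the part of $V$ with constant second derivative $v$, for which $\kappa_{ab}=-v(\theta_{ab}-\sin\theta_{ab})/\sin^2(\theta_{ab}/2)$. Close the path $U(t)$ to a loop $\hat U$ by appending $U_s=e^{is(\Theta-\Theta_0)}$, with $s$ decreasing from $1$ to $0$. For $J_s=U_s^{-1}dU_s$, the product $(J_s)_{ab}\wedge(J_s)_{ba}$ is $J_{ab}\wedge J_{ba}$ times $\sin^2(s\theta_{ab}/2)/\sin^2(\theta_{ab}/2)$. The C-S form on this segment therefore integrates to

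$$
i\int_0^1ds\;{\rm tr}\bigl((\Theta-\Theta_0)\,J_s\wedge J_s\bigr)=\frac i4\sum_{a,b}\frac{\theta_{ab}-\sin\theta_{ab}}{\sin^2(\theta_{ab}/2)}\,J_{ab}\wedge J_{ba} \tag{23}
$$

This is the standard primitive of the Wess-Zumino form $^{13}$, and it is exactly the $\kappa$ term divided by $v$. So $\Lambda$ is $v$ times the integral around the loop of

$$
{\rm CS}(\hat U^{-1}A\hat U+\hat U^{-1}d\hat U)={\rm CS}(A)+d\,{\rm tr}(A\wedge d\hat U\,\hat U^{-1})-\tfrac13{\rm tr}(\hat U^{-1}d\hat U)^3
$$

where $d$ now includes the direction along the loop. The first term does not contribute to (4), because $\partial/\partial Q^i$ and $\partial/\partial y^i$ move a spacetime point in the same direction. The second integrates to $-d\oint dt\,{\rm tr}\,\varphi\,(A+dU\,U^{-1})$. The third gives the exterior derivative of the integral of $\frac13{\rm tr}(\hat U^{-1}d\hat U)^3$ over a disc bounded by the loop. Applying (5) and $2\partial_\parallel=Q\cdot\partial-Q'\cdot\partial$, we obtain

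$$
\langle\Lambda\rangle=v\int d\Omega\,d^2y_\perp\left\{\oint dt\int dy_\parallel\;{\rm tr}\bigl(Q\cdot A\;Q'\cdot A+Q\cdot\partial U\;Q'\cdot\partial U^{-1}\bigr)+\frac23\int_{M^3}{\rm tr}(\hat U^{-1}d\hat U)^3\right\} \tag{24}
$$

Here $M^3$ is the disc times the $y_\parallel$ line, oriented by the outward radius, $t$ and $y_\parallel$. The last two terms form the WZW action $^{14}$. With $cv=-\pi^2/6$, equation (24) gives the action of Efraty and Nair, continued to the closed contour. Their eikonal is thus the constant-level part of (16). The Polyakov loop and the remaining terms of $V$ turn this level into a matrix.

&nbsp;
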